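\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sone}{\mathcal S^1}
\newcommand{\Stwo}{\mathcal S^2}
\newcommand{\Sw}{\mathcal S^{1,\infty}}
\newcommand{\Wa}{W_{\mathrm{amp}}}
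\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\fW}{\mathfrak W}

\begin{document}

\title[Sharp smoothness for weak $(1,1)$ Schur multipliers]{Sharp smoothness conditions for weak $(1,1)$ H\"ormander--Mikhlin--Schur multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how smooth a symbol on $\RR^n\times\RR^n$ must be, separately in each variable and uniformly over scales, to guarantee that its Schur multiplier maps $\mathcal S^1$ into $\mathcal S^{1,\infty}$. Smoothness is measured by $n/2$ derivatives and an additional weight $w_r$ at frequency $2^r$. In the Sobolev scale, the weak $(1,1)$ estimate holds if and only if $\sum_r(1+r)w_r^{-2}<\infty$. In particular, it holds under the fractional H\"ormander condition of any order $s>n/2$. In the H\"older--Zygmund scale, with $w$ nondecreasing, it holds if and only if $\sum_{r\ge T}w_r^{-2}=O((\log T)^{-2})$. In both cases we find the best constant up to bounded factors, uniformly under amplification.
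\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
For a compact operator $X$, let $s_k(X)$ be its singular values, $\norm X_p$ its norm in the Schatten class $\mathcal S^p$, and $\norm X_\infty$ its operator norm. Let $N(t;X)$ count the singular values greater than $t$. The quasi-norm of the weak trace class $\Sw$ is
\[
 \norm X_{1,\infty}=\sup_{k\ge1}k\,s_k(X)=\sup_{t>0}tN(t;X).
\]
We often use
\begin{equation}\label{eq:count}
 \begin{gathered}
 N(t+t';X+Y)\le N(t;X)+N(t';Y),\\
 N(t;X+Y)\le N(t;X)+\rank(Y),\qquad N(t;X)\le t^{-p}\norm X_p^p.
 \end{gathered}
\end{equation}

A \emph{symbol} is a bounded Borel function $M$ on $\RR^n\times\RR^n$. The Schur multiplier $S_M$ multiplies by $M$ the kernel of a Hilbert--Schmidt operator on $\cH=L_2(\RR^n;\C^d)$. Following \cite{Tia26}, we write $W(M)$ for the norm of $S_M:\Sone\to\Sw$ when $d=1$, and $\Wa(M)$ for the supremum of these norms over $d$. The same notation applies to finite matrices used as symbols. Put $M^*(x,y)=\overline{M(y,x)}$, so that $S_M(X)^*=S_{M^*}(X^*)$.

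Fix an even, nonnegative $\psi\in C_c^\infty(\RR^n)$, supported in $1/2\le|\xi|\le2$, with $\sum_{j\in\Z}\psi(2^{-j}\xi)=1$ for $\xi\ne0$. Fix also a smooth Littlewood--Paley decomposition $f=\sum_{r\ge0}\Delta_rf$, where $\Delta_0f$ has frequencies of size at most $2$ and $\Delta_rf$, $r\ge1$, has frequencies of size between $2^{r-1}$ and $2^{r+1}$.

\begin{definition}\label{def:weight}
A positive sequence $w=(w_r)_{r\ge0}$ is an \emph{admissible weight} if there is $K\ge1$ such that $2^{-n/4}\le w_{r+1}/w_r\le K$ for all $r$. For $\rho\in\{2,\infty\}$, set
\begin{align*}
 \norm f_{\rho,w}&=\bigl\|\bigl(2^{rn/2}w_r\norm{\Delta_rf}_{L_\rho}\bigr)_{r\ge0}\bigr\|_{\ell^\rho},\\
 H_{\rho,w}(M)&=\sup_{j\in\Z,\ z\in\RR^n}
 \Bigl(\norm{\psi\,M(z+2^j\,\cdot\,,z)}_{\rho,w}+\norm{\psi\,M(z,z+2^j\,\cdot\,)}_{\rho,w}\Bigr),\\
 \fW_\rho(w)&=\sup\{\Wa(M):H_{\rho,w}(M)\le1\}.
\end{align*}
\end{definition}

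For $w_r=2^{r(s-n/2)}$, the norm $\norm\cdot_{2,w}$ defines the Sobolev space $H^s$, and $\norm\cdot_{\infty,w}$ defines the H\"older--Zygmund space $\mathcal C^s$. Thus $\rho=2$ gives conditions of H\"ormander type and $\rho=\infty$ gives conditions of Mikhlin type. A constant $C$ without subscripts may depend on $n$, $K$ and the fixed cutoffs, but on nothing else.

\subsection{Background and main results}
Conde-Alonso, Gonz\'alez-P\'erez, Parcet and Tablate \cite{CGPT23} showed that $S_M$ is bounded on $\mathcal S^p$, $1<p<\infty$, if $M$ satisfies a Mikhlin condition of order $\lfloor n/2\rfloor+1$ in each variable. Their Theorem $\mathrm A'$ needs only a Sobolev condition of some order $s>n/2$; see also \cite{GPPR24}. The weak $(1,1)$ problem is stated in \cite[Remark 1.3]{Par26}.

Weak-type bounds for divided differences were proved in \cite{CPSZ19}. For convolution operators on operator-valued functions, they hold under the $L_2$-H\"ormander condition \cite{CCP22}. Hong, Wang, Wang and Xu \cite{HWWX26} recently reached the $L_1$-H\"ormander condition for convolutions and transferred their bounds to certain Schur multipliers.

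The closest earlier result is due to Tian \cite{Tia26}, who proved the weak $(1,1)$ estimate for general symbols with pointwise bounds on $s$ derivatives, where $s>n/2$ is an integer. That theorem does not cover Sobolev conditions, fractional orders, or the critical order $n/2$. We find the exact threshold in both the Sobolev scale and the H\"older--Zygmund scale.

From \cite{Tia26} we take the use of Cuculescu's projections \cite{Cuc71,Ran02} for block-diagonal algebras, the reduction to adjacent dyadic grids \cite{Mei03}, and the observation that polynomial symbols increase rank by a bounded factor. Estimating part of the bad term of a Calder\'on--Zygmund decomposition in $L_2$ is an idea of Fefferman \cite{Fef70}. For scalar Fourier multipliers at critical smoothness near $L_1$, see \cite{BaS85,See89,TW01}.

\subsection{The endpoint in the Sobolev scale}

\begin{theorem}\label{thm:sob}
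Let $w$ be an admissible weight, and put
\[
 \Theta_2(w)=\Bigl(\sum_{r\ge0}\frac{1+r}{w_r^2}\Bigr)^{1/2}.
\]
Then $C^{-1}\Theta_2(w)\le\fW_2(w)\le C\Theta_2(w)$. If $\Theta_2(w)=\infty$, then some smooth symbol has $H_{2,w}(M)<\infty$ and $W(M)=\infty$.
\end{theorem}

Power weights give the weak-type endpoint of \cite[Theorem $\mathrm A'$]{CGPT23}.

\begin{corollary}\label{cor:sob}
For every real $s>n/2$,
\[
 \Wa(M)\le C_{n,s}\sup_{j,z}\Bigl(\norm{\psi\,M(z+2^j\,\cdot\,,z)}_{H^s}+\norm{\psi\,M(z,z+2^j\,\cdot\,)}_{H^s}\Bigr).
\]
For fixed $n$, the best constant has exact order $(s-n/2)^{-1}$ as $s\downarrow n/2$.
\end{corollary}

\subsection{The endpoint in the H\"older--Zygmund scale}

\begin{theorem}\label{thm:hol}
Let $w$ be an admissible weight, let $(a_r^*)_{r\ge0}$ be the nonincreasing rearrangement of $(1/w_r)_{r\ge0}$, and put
\[
 \Theta_\infty(w)=\sup_{T\ge0}\ \log(2+T)\Bigl(\sum_{r\ge T}(a_r^*)^2\Bigr)^{1/2}.
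\]
Then $\fW_\infty(w)\le C\Theta_\infty(w)$. If $w$ is nondecreasing, then also $\fW_\infty(w)\ge C^{-1}\Theta_\infty(w)$. If $w$ is nondecreasing and $\Theta_\infty(w)=\infty$, then some smooth symbol has $H_{\infty,w}(M)<\infty$ and $W(M)=\infty$.
\end{theorem}

We do not claim the lower bound for weights that are not monotone. The upper bound for such weights extends the quantitative estimate of \cite{Tia26} to all real orders.

\begin{corollary}\label{cor:hol}
Let $s>n/2$ be real. Suppose that $|M|\le K_0$, and that all the functions $\psi\,M(z+2^j\,\cdot\,,z)$ and $\psi\,M(z,z+2^j\,\cdot\,)$ have norm at most $H$ in $\mathcal C^s$, where $H\ge K_0>0$. Then
\[
 \Wa(M)\le C_{n,s}K_0^{\,1-n/(2s)}H^{\,n/(2s)}.
\]
\end{corollary}

At the critical order, the two theorems give the following thresholds.

\begin{corollary}\label{cor:log}
Let $w_r=(1+r)^\beta\log^\gamma(e+r)$ with $\beta,\gamma\ge0$.
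\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item The condition $H_{2,w}(M)<\infty$ implies $W(M)<\infty$ if and only if either $\beta>1$, or $\beta=1$ and $\gamma>1/2$.
\item The condition $H_{\infty,w}(M)<\infty$ implies $W(M)<\infty$ if and only if either $\beta>1/2$, or $\beta=1/2$ and $\gamma\ge3/2$.
\end{enumerate}
\end{corollary}

For $n=1$, the borderline case in (ii) corresponds to the modulus of continuity
\[
 t^{1/2}\bigl(\log\tfrac1t\bigr)^{-1/2}\bigl(\log\log\tfrac1t\bigr)^{-3/2}
\]
in each variable, where $t$ is the increment divided by $|x-y|$. For symbols continuous off the diagonal, Lemma~\ref{lem:sample} transfers all our upper bounds to finite samples.

\paragraph{\bf Organization of the paper.}
Section~\ref{sec:prelim} collects three elementary lemmas, and Section~\ref{sec:cuc} sets up Cuculescu's projections on a dyadic grid. Sections~\ref{sec:sob} and~\ref{sec:hol} prove dyadic versions of the two upper bounds. Section~\ref{sec:loc} reduces Euclidean symbols to these dyadic models. Section~\ref{sec:lower} constructs the examples and completes the proofs of the theorems and corollaries.

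\section{Preliminaries}\label{sec:prelim}

\begin{lemma}\label{lem:criterion}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If uniformly bounded symbols $M_i$ converge to $M$ almost everywhere, then $\Wa(M)\le\liminf_i\Wa(M_i)$.
\item Suppose that, for every $d$ and every positive $X\in\Sone$, we can write $S_M(X)=Y_0+Y_1+Y_2$ with
\[
 \rank(Y_0)+\norm{Y_1}_1+\norm{Y_2}_2^2\le B\Tr(X).
\]
Then $\Wa(M)\le16B$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $S_{M_i}(X)\to S_M(X)$ in $\Stwo$, so each singular value converges. In (ii), \eqref{eq:count} gives $N(2;S_M(X))\le B\Tr(X)$. Rescaling $X$ gives $tN(t;S_M(X))\le2B\Tr(X)$ for all $t>0$. A general $X$ is a combination, with coefficients $\pm1,\pm i$, of four positive operators of total trace at most $2\norm X_1$. Apply \eqref{eq:count} to these at level $t/4$.
\end{proof}

\begin{lemma}[Sampling]\label{lem:sample}
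If $M$ is continuous and $\Omega\subset\RR^n$ is finite, then $W(M|_{\Omega\times\Omega})\le W(M)$. If $M$ is continuous off the diagonal and zero on it, then $\Wa((M(x_i,y_j))_{i,j})\le4\Wa(M)$ for all finite lists $(x_i)$ and $(y_j)$.
\end{lemma}

\begin{proof}
For small $\delta>0$, let $V$ embed $\ell^2(\Omega;\C^d)$ isometrically into $\cH$ through the normalized indicators of the balls $B(x,\delta)$, $x\in\Omega$. Then $V^*S_M(VXV^*)V=S_{m_\delta}(X)$, where $m_\delta(x,y)$ is the mean of $M$ over $B(x,\delta)\times B(y,\delta)$. Hence $W(m_\delta)\le W(M)$ and $\Wa(m_\delta)\le\Wa(M)$. Letting $\delta\to0$ proves the first assertion.

Testing on matrix units gives $|m_\delta|\le W(M)$. The diagonal part of $m_\delta$ therefore acts on $\Sone$ with norm at most $W(M)$, for every $d$. By \eqref{eq:count}, the off-diagonal part has $\Wa\le4\Wa(M)$, and we again let $\delta\to0$. A sample on two lists, possibly with repetitions, is a corner of an amplified square sample.
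\end{proof}

For the rest of the paper, put $b=2^n$ and let $L$ be the least integer with $2^L\ge2^{3n/4}K$.

\begin{lemma}\label{lem:weight}
Let $\beta_r\ge0$ and $\widetilde\beta_r=\sum_{r'\ge0}\min\{1,2^{-(r-r')L}\}\beta_{r'}$. Then
\[
 \norm{(b^{r/2}w_r\widetilde\beta_r)_r}_{\ell^\rho}\le C\norm{(b^{r/2}w_r\beta_r)_r}_{\ell^\rho}.
\]
\end{lemma}

\begin{proof}
Admissibility gives $b^{(r-r')/2}(w_r/w_{r'})\min\{1,2^{-(r-r')L}\}\le b^{-|r-r'|/4}$. Now use Young's inequality.
\end{proof}

\section{Block decompositions on a dyadic grid}\label{sec:cuc}

A \emph{dyadic grid} is a sequence of partitions $\cD_k$, $k\in\Z$, of $\RR^n$ into half-open cubes of side $2^k$, in which each cube of $\cD_{k+1}$ is a union of $b$ cubes of $\cD_k$. Fix such a grid until the end of Section~\ref{sec:hol}. Let $P_Q$ be multiplication by $\mathbf1_Q$, and let $\cM_k$ be the algebra of operators on $\cH$ that commute with all $P_Q$, $Q\in\cD_k$. These algebras increase with $k$. The map
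\[
 E_k(Y)=\sum_{Q\in\cD_k}P_QYP_Q
\]
preserves the trace and is an orthogonal projection on $\Stwo$. Let $A_j$ be the set of pairs $(x,y)$ that lie in the same cube of $\cD_{j+1}$ but in different cubes of $\cD_j$. The sets $A_j$ are disjoint, so operators with kernels supported in different $A_j$ are orthogonal in $\Stwo$.

Fix also a positive $X\in\Sone$, and put
\[
 \mu=\Tr(X),\qquad X_k=E_k(X),\qquad D_j=X_{j+1}-X_j.
\]
For $c,c'\in\cM_j$, the kernel of $cD_jc'$ is the restriction to $A_j$ of the kernel of $cXc'$.

\subsection{Cuculescu's projections}
The measure $Q\mapsto\Tr(P_QX)$ is finite and absolutely continuous. Since $\norm{X_k}_\infty\le\sup_{Q\in\cD_k}\Tr(P_QX)$, there is $k_0$ with $X_k\le I$ for $k\le k_0$. Set $q_k=I$ and $p_k=0$ for $k\le k_0$. For $k>k_0$, set
\[
 p_k=\mathbf1_{(1,\infty)}(q_{k-1}X_kq_{k-1}),\qquad q_k=q_{k-1}-p_k.
\]
These projections belong to $\cM_k$. The $q_k$ decrease, the $p_k$ are mutually orthogonal, and $q_kX_kq_k\le I$. Write $\mu_k=\Tr(p_kX)$. Parts (i) and (iv) of the next lemma are standard; see \cite{Cuc71,Ran02}.

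\begin{lemma}\label{lem:cuc}
Let $e$ denote either $p_k$ or $q_k$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item We have $p_k\le p_kX_kp_k\le bp_k$, $\rank(p_k)\le\mu_k$ and $\sum_k\mu_k\le\mu$. In particular, only finitely many $p_k$ are nonzero.
\item If $Q\in\cD_t$, then $\norm{P_QeX^{1/2}}_\infty^2\le b^{1+\max\{t-k,0\}}$.
\item If $j\ge k$ and $c\in\cM_j$, then $\norm{eD_jc}_2^2\le b^{j-k+2}\norm{X^{1/2}c}_2^2$.
\item We have $\sum_j\norm{q_jD_jq_j}_2^2\le(b+1)\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
A positive $b\times b$ block matrix is at most $b$ times its diagonal part. Thus $X_k\le bX_{k-1}$, and $q_{k-1}X_kq_{k-1}\le bI$. This gives (i), and also (ii) for $t=k$. For $t<k$, enlarge $Q$ to a cube of $\cD_k$. For $t>k$, write $X^{1/2}eP_QeX^{1/2}$ as a sum over the $b^{t-k}$ cubes of $\cD_k$ in $Q$.

Since $eD_jc$ is an orthogonal projection of $eX_{j+1}c$ in $\Stwo$,
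\begin{equation}\label{eq:blocks}
 \norm{eD_jc}_2^2\le\sum_{R\in\cD_{j+1}}\norm{(P_ReX^{1/2})(X^{1/2}cP_R)}_2^2.
\end{equation}
Hence (iii) follows from (ii).

For (iv), put $Y_j=q_jX_jq_j$. The operator $q_jX_{j+1}q_j$ has the two orthogonal decompositions $Y_j+q_jD_jq_j$ and $Y_{j+1}+p_{j+1}X_{j+1}p_{j+1}$. Therefore
\[
 \norm{q_jD_jq_j}_2^2\le\norm{Y_{j+1}}_2^2-\norm{Y_j}_2^2+b\mu_{j+1}.
\]
Sum over $j$ and use $\norm{Y_j}_2^2\le\Tr(Y_j)\le\mu$.
\end{proof}

\subsection{A rank estimate}
A symbol $G$ is \emph{polynomial at level $t$} if, for every $y$, the function $G(\cdot,y)$ is a polynomial of degree less than $L$ on each cube of $\cD_t$. It is then polynomial at every lower level. For $Q\in\cD_t$ with center $x_Q$, put $\phi_{Q,\alpha}(x)=\mathbf1_Q(x)(2^{-t}(x-x_Q))^\alpha$. Expand $G(x,y)=\sum_{Q,\alpha}\phi_{Q,\alpha}(x)g_{Q,\alpha}(y)$. Identifying functions with multiplication operators, we have
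\begin{equation}\label{eq:poly}
 S_G(Y)=\sum_{Q\in\cD_t}\sum_{|\alpha|<L}\phi_{Q,\alpha}Yg_{Q,\alpha},
 \qquad|\phi_{Q,\alpha}|\le\mathbf1_Q,\quad|g_{Q,\alpha}|\le C\sup|G|.
\end{equation}

\begin{lemma}\label{lem:rank}
There is a subspace $\cE\subset\cH$ with $\dim\cE\le C\mu$ that contains the range of $S_G((I-q_t)Y)$ for every $t\in\Z$, every $Y\in\Stwo$ and every $G$ polynomial at level $t$.
\end{lemma}

\begin{proof}
Let $\cE$ be spanned by the ranges of $\phi_{Q,\alpha}p_k$ for $k\in\Z$, $Q\in\cD_k$ and $|\alpha|<L$. Since $\sum_{Q\in\cD_k}\rank(P_Qp_k)=\rank(p_k)$, its dimension is at most $C\mu$. Write $I-q_t=\sum_{k\le t}p_k$, and apply \eqref{eq:poly} at level $k$ to $S_G(p_kY)$.
\end{proof}

\section{The dyadic estimate in the Sobolev scale}\label{sec:sob}

\begin{proposition}\label{prop:sob}
Let $F=\sum_jF_j$ be a finite sum of symbols. Suppose that $F_j=\sum_{r\ge0}F_{j,r}$ almost everywhere, where $F_{j,r}$ vanishes off $A_j$, is polynomial at level $j-r$, and satisfies
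\begin{equation}\label{eq:sobhyp}
 \sum_{r\ge0}w_r^2a_{j,r}(y)^2\le1\quad\text{for all }y,
 \qquad a_{j,r}(y)^2=\sum_{Q\in\cD_{j-r}}\sup_{x\in Q}|F_{j,r}(x,y)|^2.
\end{equation}
Suppose that each $F_j^*$ also has an expansion of this kind. Then $\Wa(F)\le C\Theta_2(w)$.
\end{proposition}

\begin{proof}
After rescaling $w$ and $F$, we may assume $\Theta_2(w)=1$. By Cauchy--Schwarz, the expansions converge uniformly and $|F_j|\le1$ almost everywhere.

\emph{The decomposition.} Put $e_{j,r}=q_{j-r}-q_j=\sum_{j-r<k\le j}p_k$. Then
\begin{equation}\label{eq:window}
 \sum_j\norm{X^{1/2}e_{j,r}}_2^2\le r\mu.
\end{equation}
Let $r_0=0$ and $r_i=2^{i-1}$ for $i\ge1$, and define
\[
 u_{j,i}=e_{j,r_{i+1}}-e_{j,r_i},\qquad
 v_{j,i}=\tfrac12(e_{j,r_{i+1}}+e_{j,r_i}),\qquad
 Z_j=\sum_{i\ge0}u_{j,i}D_j(q_j+v_{j,i}).
\]
The sum is finite. Its $i$-th term plus the adjoint of that term equals $q_{j-r_{i+1}}D_jq_{j-r_{i+1}}-q_{j-r_i}D_jq_{j-r_i}$. Hence $D_j=q_jD_jq_j+Z_j+Z_j^*$, and
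\begin{equation}\label{eq:three}
 S_F(X)=\sum_jS_{F_j}(q_jD_jq_j)+\sum_jS_{F_j}(Z_j)+\Bigl(\sum_jS_{F_j^*}(Z_j)\Bigr)^*.
\end{equation}
The first sum has squared Hilbert--Schmidt norm at most $C\mu$ by Lemma~\ref{lem:cuc}(iv). The other two have the same form, so we treat only the second.

By Lemma~\ref{lem:rank}, the operator $\sum_{j,r}S_{F_{j,r}}((I-q_{j-r})Z_j)$ has range in $\cE$. For the remainder, note that
\begin{equation}\label{eq:cut}
 q_{j-r}u_{j,i}=q_{j-\min\{r,r_{i+1}\}}-q_{j-\min\{r,r_i\}}.
\end{equation}
These projections vanish when $r_i\ge r$, and their sum over $i$ is $e_{j,r}$. Since $F_{j,r}$ vanishes off $A_j$, we obtain $S_{F_{j,r}}(q_{j-r}Z_j)=S_{F_{j,r}}(V_{j,r})$, where
\[
 V_{j,r}=e_{j,r}D_jq_j+\sum_{i:\,r_i<r}q_{j-r}u_{j,i}Xv_{j,i}.
\]

\emph{The column estimate.} For $Y\in\Stwo$, let $Y^y$ denote the column of its kernel at $y$. It is a square-integrable function of $x$ with values in the $d\times d$ matrices, which carry the Hilbert--Schmidt norm. We have $\norm Y_2^2=\int\norm{Y^y}^2dy$, and $(BY)^y=BY^y$ for bounded $B$ and almost every $y$.

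For $Q\in\cD_{j-r}$, \eqref{eq:cut} and Lemma~\ref{lem:cuc}(ii) give $\norm{P_Qq_{j-r}u_{j,i}X^{1/2}}_\infty\le2\sqrt b$. Therefore
\[
 \norm{P_QV_{j,r}^y}\le\zeta_{j,r}(y):=\norm{(e_{j,r}D_jq_j)^y}+2\sqrt b\sum_{i:\,r_i<r}\norm{(X^{1/2}v_{j,i})^y}.
\]
The function $\zeta_{j,r}$ does not depend on $Q$. It follows that
\begin{equation}\label{eq:column}
 \norm{S_{F_{j,r}}(V_{j,r})^y}\le a_{j,r}(y)\zeta_{j,r}(y).
\end{equation}
By Lemma~\ref{lem:cuc}(iii), $\norm{e_{j,r}D_jq_j}_2\le b\norm{X^{1/2}e_{j,r}}_2$. Minkowski's inequality and \eqref{eq:window} now give
\[
 \Bigl(\sum_j\int\zeta_{j,r}(y)^2dy\Bigr)^{1/2}
 \le C\mu^{1/2}\Bigl(r^{1/2}+\sum_{i:\,r_i<r}r_{i+1}^{1/2}\Bigr)\le C(r\mu)^{1/2}.
\]
We use orthogonality in $j$, then \eqref{eq:column}, and then Cauchy--Schwarz in $r$ together with \eqref{eq:sobhyp}:
\begin{align*}
 \Bigl\|\sum_{j,r}S_{F_{j,r}}(V_{j,r})\Bigr\|_2^2
 &\le\sum_j\int\Bigl(\sum_ra_{j,r}(y)\zeta_{j,r}(y)\Bigr)^2dy\\
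 &\le\sum_rw_r^{-2}\sum_j\int\zeta_{j,r}(y)^2dy
 \le C\mu\sum_r\frac r{w_r^2}\le C\mu.
\end{align*}
Thus \eqref{eq:three} is the sum of an operator of rank at most $C\mu$ and an operator of squared Hilbert--Schmidt norm at most $C\mu$. Lemma~\ref{lem:criterion}(ii) applies.
\end{proof}

\section{The dyadic estimate in the H\"older--Zygmund scale}\label{sec:hol}

\begin{proposition}\label{prop:hol}
Let $F=\sum_{j\in\Z}\sum_{r\ge0}F_{j,r}$ be a finite sum of symbols. Suppose that $F_{j,r}$ vanishes off $A_j$, that $F_{j,r}$ and $F_{j,r}^*$ are polynomial at level $j-r$, and that
\[
 |F_{j,r}|\le a_rb^{-r/2},\qquad a_r=1/w_r.
\]
Then $\Wa(F)\le C\Theta_\infty(w)$.
\end{proposition}

The proof occupies this section. Assume $\Theta_\infty(w)=1$. List the indices $r$ in order of decreasing $a_r$, counting positions from zero. Let $\cR_0$ contain the first two indices. For $m\ge1$, let $\cR_m$ contain those in positions $2^{2^{m-1}},\ldots,2^{2^m}-1$. Then
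\begin{equation}\label{eq:Rm}
 |\cR_m|\le2^{2^m},\qquad\sum_{r\in\cR_m}a_r^2\le C4^{-m}.
\end{equation}

\subsection{Two auxiliary estimates}
The first lemma is a row--column factorization. Related factorizations are used for off-diagonal terms in \cite{CCP22,HWWX26}.

\begin{lemma}\label{lem:trace}
Let $t\le\kappa$ and $u\in\cM_\kappa\cap\Stwo$. For finitely many $j\ge t$, let $Z_j\in\Stwo$ have kernel supported in $A_j$. Then
\[
 \Bigl\|\sum_jS_{F_{j,j-t}}(uZ_j)\Bigr\|_1
 \le C\norm u_2\Bigl(\sum_ja_{j-t}^2\,b^{\kappa-j}\norm{Z_j}_2^2\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $g_{j,Q,\alpha}$ be the coefficients of $F_{j,j-t}$ in \eqref{eq:poly}. For $Q\in\cD_t$, let $\widehat Q\in\cD_\kappa$ contain $Q$. Since $u$ commutes with $P_{\widehat Q}$, the operator on the left is
\[
 \sum_{Q,\alpha}(\phi_{Q,\alpha}u)B_{Q,\alpha},\qquad B_{Q,\alpha}=\sum_jP_{\widehat Q}Z_jg_{j,Q,\alpha}.
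\]
We have $\sum_{Q,\alpha}\norm{\phi_{Q,\alpha}u}_2^2\le C\norm u_2^2$. The terms of $B_{Q,\alpha}$ are orthogonal, and each $\widehat Q$ arises from $b^{\kappa-t}$ cubes $Q$. Hence
\[
 \sum_{Q,\alpha}\norm{B_{Q,\alpha}}_2^2\le Cb^{\kappa-t}\sum_ja_{j-t}^2b^{t-j}\norm{Z_j}_2^2.
\]
The inequalities of H\"older and Cauchy--Schwarz finish the proof.
\end{proof}

The second lemma rests on the $L_2$ case of the dual Doob inequality \cite{Jun02}, whose short proof we include.

\begin{lemma}\label{lem:doob}
Let $k\le l$. Let $(c_\nu)$ be a finite family in $\cM_l$ with $\sum_\nu c_\nu^*c_\nu\le p_l$, and let $j_\nu\ge l$. Then
\[
 \sum_\nu b^{k-j_\nu}\norm{p_kD_{j_\nu}c_\nu^*}_2^2\le Cb^{(k-l)/2}(\mu_k\mu_l)^{1/2}.
\]
\end{lemma}

\begin{proof}
In the Hilbert space $\ell^2(\cD_l;\Stwo)$, consider the families of positive operators
\[
 \xi(Q)=X^{1/2}P_Qp_kX^{1/2},\qquad\eta_\nu(Q)=X^{1/2}P_Qc_\nu^*c_\nu X^{1/2},\qquad\eta=\sum_\nu\eta_\nu.
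\]
By Lemma~\ref{lem:cuc}(ii), $\xi(Q)\le b^{l-k+1}I$ and $\eta(Q)\le bI$. Their traces sum to at most $\mu_k$ and $\mu_l$, respectively. Thus $\norm\xi^2\le b^{l-k+1}\mu_k$ and $\norm\eta^2\le b\mu_l$.

Let $\mathsf A_\nu$ average a family over those cubes of $\cD_l$ that lie in a common cube of $\cD_{j_\nu+1}$, and put $\theta=\sum_\nu\mathsf A_\nu\eta_\nu$. The maps $\mathsf A_\nu$ are nested orthogonal projections, and positive families have nonnegative inner products. Hence
\[
 \norm\theta^2\le2\sum_{j_\nu\le j_{\nu'}}\ip{\mathsf A_\nu\eta_\nu}{\mathsf A_{\nu'}\eta_{\nu'}}
 =2\sum_{j_\nu\le j_{\nu'}}\ip{\eta_\nu}{\mathsf A_{\nu'}\eta_{\nu'}}\le2\ip\eta\theta,
\]
so $\norm\theta\le2\norm\eta$. Finally, \eqref{eq:blocks} says that $\norm{p_kD_{j_\nu}c_\nu^*}_2^2\le b^{j_\nu+1-l}\ip\xi{\mathsf A_\nu\eta_\nu}$. The sum in the statement is therefore at most $b^{k-l+1}\ip\xi\theta\le2b^{k-l+1}\norm\xi\norm\eta$.
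\end{proof}

\subsection{Reduction to the critical terms}\label{sec:reduction}
We have $S_F(X)=\sum_{j,r}S_{F_{j,r}}(D_j)$. By Lemma~\ref{lem:rank} and its adjoint version, replacing $D_j$ by $q_{j-r}D_jq_{j-r}$ changes this sum by an operator of rank at most $2\dim\cE$. Write $q_{j-r}=q_j+e_{j,r}$ as in Section~\ref{sec:sob}. Lemma~\ref{lem:cuc}(iii),(iv) and \eqref{eq:window} give
\[
 \sum_r\Bigl\|\sum_jS_{F_{j,r}}(q_jD_jq_j+e_{j,r}D_jq_j+q_jD_je_{j,r})\Bigr\|_2
 \le C\sum_ra_rb^{-r/2}(1+r)^{1/2}\mu^{1/2}\le C\mu^{1/2}.
\]
This leaves $\sum_{j,r}S_{F_{j,r}}(e_{j,r}D_je_{j,r})$.

Let $t\in\Z$ and $s,s'\ge1$, and put $k=t+s$, $l=t+s'$. For contractions $c\in\cM_k$ and $c'\in\cM_l$ with $c=cp_k$ and $c'=c'p_l$, define
\begin{equation}\label{eq:Gamma}
 \Gamma_t^m(c,c')=\sum_{\substack{j\ge\max\{k,l\}\\ j-t\in\cR_m}}S_{F_{j,j-t}}(cD_jc'^*).
\end{equation}
The levels $k,l$ will always be clear from the arguments. The remaining operator is
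\[
 \sum_{m\ge0}\sum_{s,s'\ge1}T(m,s,s'),\qquad T(m,s,s')=\sum_t\Gamma_t^m(p_{t+s},p_{t+s'}).
\]
The terms with $s>s'$ are adjoints of terms with $s<s'$ for the symbol $F^*$. All estimates below add norms over $(s,s')$, so it suffices to consider $s\le s'$.

Lemma~\ref{lem:cuc}(iii) gives
\begin{equation}\label{eq:pp}
 \norm{p_kD_jp_l}_2^2\le C\min\{b^{j-k}\mu_l,\ b^{j-l}\mu_k\}.
\end{equation}
For fixed $r=j-t$, the summands of $T(m,s,s')$ are orthogonal. Hence \eqref{eq:pp} and \eqref{eq:Rm} yield
\begin{equation}\label{eq:T2}
 \norm{T(m,s,s')}_2\le Cb^{-s'/2}\mu^{1/2}\sum_{r\in\cR_m}a_r\le C2^{2^{m-1}}b^{-s'/2}\mu^{1/2}.
\end{equation}
Next apply Lemma~\ref{lem:trace} with $\kappa=k$, $u=p_k$ and $Z_j=p_kD_jp_l$. By \eqref{eq:pp}, it gives $\norm{\Gamma_t^m(p_k,p_l)}_1\le C2^{-m}b^{(k-l)/2}\mu_k$. Thus
\begin{equation}\label{eq:T1}
 \norm{T(m,s,s')}_1\le C2^{-m}b^{(s-s')/2}\mu.
\end{equation}
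By \eqref{eq:T2}, the terms with $s'\ge2^{m+1}$ have total Hilbert--Schmidt norm at most $C\mu^{1/2}$. By \eqref{eq:T1}, the terms with $s\le2^{m/2}$ have total trace norm at most $C\mu$. We call the other triples \emph{critical}. They are given by
\begin{equation}\label{eq:critical}
 2^{m/2}<s\le s'<2^{m+1}.
\end{equation}

For each $m$, \eqref{eq:T1} bounds the critical terms by $C\mu$, which is not summable in $m$. We therefore split each $p_k$ again. One kind of piece will give almost orthogonal terms. The other kind will have masses that are summable in $m$.

\subsection{A second decomposition}
Each critical triple determines an integer $h\ge0$ by
\begin{equation}\label{eq:h}
 2^{m-h}\le s<2^{m-h+1}.
\end{equation}
Fix $h$ and a residue class $0\le m_1<m_2<\cdots$ modulo $h+4$. Until the final summation, we consider only critical triples $(m_\nu,s,s')$ that satisfy \eqref{eq:h}. Put $\sigma_\nu=2^{m_\nu+4}$. For these triples,
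\begin{equation}\label{eq:sigma}
 \sigma_{\nu'}\le s\qquad\text{whenever }\nu'<\nu.
\end{equation}

We define operators $c_{k,\omega}$ indexed by finite words $\omega$ in the letters $0,1$. Start with $c_{k,\varnothing}=p_k$. If $\omega$ has length $|\omega|=\nu-1$, set
\begin{equation}\label{eq:words}
 \begin{gathered}
 f_{k,\omega}=\mathbf1_{(b^{-\sigma_\nu/2},\,\infty)}\bigl(E_{k-\sigma_\nu}(c_{k,\omega}c_{k,\omega}^*)\bigr)\in\cM_{k-\sigma_\nu},\\
 c_{k,\omega0}=(I-f_{k,\omega})c_{k,\omega},\qquad c_{k,\omega1}=f_{k,\omega}c_{k,\omega}.
 \end{gathered}
\end{equation}
Each $c_{k,\omega}$ is a contraction in $\cM_k$ with $c_{k,\omega}=c_{k,\omega}p_k$. For $|\omega|=\nu-1$, Chebyshev's inequality and the bound $E_{k-\sigma_\nu}(c_{k,\omega0}c_{k,\omega0}^*)\le b^{-\sigma_\nu/2}I$ give, respectively,
\begin{gather}
 \rank(f_{k,\omega})\le b^{\sigma_\nu/2}\mu_k,\label{eq:dense}\\
 \norm{P_Qc_{k,\omega0}}_\infty\le b^{-\sigma_\nu/4}\qquad(Q\in\cD_t,\ t\le k-\sigma_\nu).\label{eq:sparse}
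\end{gather}
Since $\sum_{|\omega|=\nu}c_{k,\omega}=p_k$, we have
\begin{equation}\label{eq:split}
 T(m_\nu,s,s')=\sum_{|\omega|=|\omega'|=\nu}\ \sum_t\Gamma_t^{m_\nu}(c_{t+s,\omega},c_{t+s',\omega'}).
\end{equation}

\subsection{A Hilbert--Schmidt estimate}

\begin{lemma}\label{lem:zero}
Let $m=m_\nu$ and $s,s'>2^{m/2}$. If $|\omega|=|\omega'|=\nu$ and at least one of the two words ends in $0$, then
\[
 \Bigl\|\sum_t\Gamma_t^m(c_{t+s,\omega},c_{t+s',\omega'})\Bigr\|_2^2\le C2^m2^{-2^{m/2}}\mu.
\]
\end{lemma}

\begin{proof}
The statement is symmetric under adjoints, so assume that $\omega$ ends in $0$. Write $\sigma=\sigma_\nu$, and let $G_{j,t}$ be the $j$-th summand in \eqref{eq:Gamma} for $c=c_{t+s,\omega}$ and $c'=c_{t+s',\omega'}$. The squared norm to be estimated is $\sum_j\sum_{t,t'}\ip{G_{j,t}}{G_{j,t'}}$. By \eqref{eq:pp},
\begin{equation}\label{eq:G2}
 \norm{G_{j,t}}_2^2\le Ca_{j-t}^2b^{-s}\mu_{t+s'}.
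\end{equation}
Hence the pairs with $|t-t'|<\sigma$ contribute at most $C\sigma b^{-s}\mu\le C2^m2^{-2^{m/2}}\mu$.

Now let $t'\le t-\sigma$ and $Q\in\cD_{t'}$. Put $k=t+s$ and $l=t+s'$, and let $\widehat Q\in\cD_k$ contain $Q$. Then $P_Qc=P_QcP_{\widehat Q}p_k$, so \eqref{eq:poly} gives
\[
 \norm{P_QG_{j,t}}_\infty\le Cb^{(t-j)/2}\norm{P_Qc}_\infty\norm{P_{\widehat Q}p_kD_jp_l}_\infty.
\]
Let $R'\in\cD_j$ and $R\in\cD_{j+1}$ contain $\widehat Q$. Then
\[
 P_{\widehat Q}p_kD_jp_l=(P_{\widehat Q}p_kX^{1/2})(P_{R\setminus R'}\,p_lX^{1/2})^*.
\]
By Lemma~\ref{lem:cuc}(ii), this has norm at most $Cb^{(j-l)/2}\le Cb^{(j-t)/2}$. Using \eqref{eq:sparse}, we obtain
\[
 \norm{P_QG_{j,t}}_\infty\le Cb^{-\sigma/4}.
\]

Let $\widetilde Q\in\cD_{t'+s}$ contain $Q$. By \eqref{eq:poly}, $\rank(P_QG_{j,t'})\le C\rank(P_{\widetilde Q}\,p_{t'+s})$. The sum of these ranks over $Q\in\cD_{t'}$ is thus at most $Cb^s\mu_{t'+s}$. Cauchy--Schwarz and \eqref{eq:G2} give $\sum_Q\norm{P_QG_{j,t'}}_1\le C(\mu_{t'+s}\mu_{t'+s'})^{1/2}$. Therefore
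\[
 |\ip{G_{j,t}}{G_{j,t'}}|\le\sum_Q\norm{P_QG_{j,t}}_\infty\norm{P_QG_{j,t'}}_1
 \le Cb^{-\sigma/4}(\mu_{t'+s}\mu_{t'+s'})^{1/2}.
\]
For each $t'$, at most $|\cR_m|^2$ pairs $(j,t)$ occur. Hence the pairs with $|t-t'|\ge\sigma$ contribute at most $C|\cR_m|^2b^{-\sigma/4}\mu\le C2^{-2^{m+1}}\mu$.
\end{proof}

\subsection{A trace-norm estimate}

\begin{lemma}\label{lem:one}
For the fixed $h$ and residue class,
\[
 \sum\bigl\|\Gamma_t^{m_\nu}(c_{t+s,\omega},c_{t+s',\omega'})\bigr\|_1\le C2^{-h}\mu.
\]
The sum runs over all $t$, all critical triples $(m_\nu,s,s')$ satisfying \eqref{eq:h}, and all pairs of words of length $\nu$ that both end in $1$.
\end{lemma}

\begin{proof}
A word of length $\nu$ that ends in $1$ has a unique expression $\pi[\nu]=\pi0^i1$. Here $0^i$ is a string of $i=\nu-|\pi|-1\ge0$ zeros, and $\pi$ is empty or ends in $1$. Fix two such prefixes $\pi,\pi'$ and levels $k\le l$. Put $\nu_0=\max\{|\pi|,|\pi'|\}$. For $\nu>\nu_0$, write $c_\nu=c_{k,\pi[\nu]}$ and $c_\nu'=c_{l,\pi'[\nu]}$. We estimate
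\[
 \Sigma=\sum_{\nu>\nu_0}\ \sum_{2^{m_\nu-h}\le s<2^{m_\nu-h+1}}\norm{\Gamma_{k-s}^{m_\nu}(c_\nu,c_\nu')}_1
\]
in two ways. The inner sum has at most $2^{m_\nu-h}$ terms, and only finitely many $\nu$ contribute.

By \eqref{eq:words}, $c_\nu=u_\nu c_{k,\pi}$, where
\[
 u_\nu=f_{k,\pi0^i}(I-f_{k,\pi0^{i-1}})\cdots(I-f_{k,\pi}).
\]
Telescoping gives $\sum_\nu u_\nu^*u_\nu\le I$. Consequently,
\begin{equation}\label{eq:mass}
 \sum_\nu c_\nu^*c_\nu\le p_k,\qquad\text{and likewise}\qquad\sum_\nu c_\nu'^*c_\nu'\le p_l.
\end{equation}

\emph{Decay in $l-k$.} Use Lemma~\ref{lem:trace} with $\kappa=k$, $u=c_\nu$ and $Z_j=p_kD_jc_\nu'^*$. Choose $j_\nu\ge l$ to maximize $b^{k-j}\norm{Z_j}_2^2$ among the finitely many $j$ that occur in $F$. By \eqref{eq:Rm},
\[
 \norm{\Gamma_{k-s}^{m_\nu}(c_\nu,c_\nu')}_1\le C2^{-m_\nu}\norm{c_\nu}_2\,b^{(k-j_\nu)/2}\norm{p_kD_{j_\nu}c_\nu'^*}_2.
\]
Sum over $s$. Then Cauchy--Schwarz in $\nu$, \eqref{eq:mass} and Lemma~\ref{lem:doob} give
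\begin{equation}\label{eq:Sigma1}
 \Sigma\le C2^{-h}b^{(k-l)/4}(\mu_k+\mu_l).
\end{equation}

\emph{Decay in $\nu_0$.} Suppose that $|\pi|=\nu_0\ge1$. Write $\pi=\omega1$, $f=f_{k,\omega}$ and $\sigma=\sigma_{\nu_0}$. Then $c_\nu=(u_\nu f)c_{k,\pi}$ and $u_\nu f\in\cM_{k-\sigma}$. By \eqref{eq:dense},
\[
 \sum_\nu\norm{u_\nu f}_2^2\le\rank(f)\le b^{\sigma/2}\mu_k.
\]
Since $s\ge\sigma$, as in \eqref{eq:sigma}, Lemma~\ref{lem:trace} applies with $\kappa=k-\sigma$, $u=u_\nu f$ and $Z_j=c_{k,\pi}D_jc_\nu'^*$. Parts (iii) and (i) of Lemma~\ref{lem:cuc} give
\[
 \norm{Z_j}_2^2\le Cb^{j-k}\Tr(c_\nu'p_lX_lp_lc_\nu'^*)\le Cb^{j-k}\norm{c_\nu'}_2^2.
\]
Hence
\[
 \norm{\Gamma_{k-s}^{m_\nu}(c_\nu,c_\nu')}_1\le C2^{-m_\nu}b^{-\sigma/2}\norm{u_\nu f}_2\norm{c_\nu'}_2.
\]
Sum over $s$ and $\nu$ as before. Since $\sigma/4\ge2^{\nu_0+1}$, the result is
\begin{equation}\label{eq:Sigma2}
 \Sigma\le C2^{-h}b^{-\sigma/4}(\mu_k\mu_l)^{1/2}\le C2^{-h}2^{-2^{\nu_0+1}}(\mu_k+\mu_l).
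\end{equation}
This argument did not use $k\le l$. If instead $|\pi'|=\nu_0\ge1$, we apply it to the adjoints, using $l-(k-s)\ge s\ge\sigma$. If $\nu_0=0$, the final bound in \eqref{eq:Sigma2} follows from \eqref{eq:Sigma1}.

The geometric mean of the two bounds is
\[
 \Sigma\le C2^{-h}2^{-2^{\nu_0}}b^{(k-l)/8}(\mu_k+\mu_l).
\]
At most $4^{\nu_0+1}$ pairs $(\pi,\pi')$ share a value of $\nu_0$. Summing over these pairs and over $k\le l$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hol}]
Expand each critical term by \eqref{eq:split}, using the words attached to its own $h$ and residue class. For a given $m$, there are at most $4^{m+1}$ critical triples. Each has at most $4^{m+1}$ pairs of words, because $\nu\le m_\nu+1$. By Lemma~\ref{lem:zero}, the terms in which some word ends in $0$ have total Hilbert--Schmidt norm at most
\[
 C\mu^{1/2}\sum_{m\ge0}16^m\bigl(2^m2^{-2^{m/2}}\bigr)^{1/2}\le C\mu^{1/2}.
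\]
By Lemma~\ref{lem:one}, the other terms have total trace norm at most $C\mu\sum_{h\ge0}(h+4)2^{-h}\le C\mu$. Together with Section~\ref{sec:reduction}, this verifies the hypothesis of Lemma~\ref{lem:criterion}(ii).
\end{proof}

\section{Localization and the upper bounds}\label{sec:loc}

\subsection{Adjacent grids}
As in \cite{Tia26}, we use the $2^n$ dyadic grids
\[
 \cD_k^\varepsilon=\bigl\{2^k\bigl(\ell+(-1)^k\varepsilon/3+[0,1)^n\bigr):\ell\in\Z^n\bigr\},\qquad\varepsilon\in\{-1,1\}^n.
\]
Each is nested, since $2(-1)^{k+1}/3-(-1)^k/3$ is an integer. Choose smooth, nonnegative, $1$-periodic functions $\chi_1,\chi_{-1}$ with sum $1$, such that $\chi_{\pm1}(t)=0$ when $\dist(t,\Z\pm1/3)\le1/8$. Define
\[
 \chi_k^\varepsilon(x)=\prod_{\iota=1}^n\chi_{(-1)^k\varepsilon_\iota}(2^{-k}x_\iota),\qquad
 M_i^\varepsilon(x,y)=\chi_{i+4}^\varepsilon(x)\,\psi(2^{-i}(x-y))\,M(x,y).
\]
Put $F^\varepsilon=\sum_{i\in\Z}M_i^\varepsilon$. Then $|F^\varepsilon|\le|M|$, and $M=\sum_\varepsilon F^\varepsilon$ off the diagonal.

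Fix $\varepsilon$, form the sets $A_j$ for this grid, and put $F_j=\mathbf1_{A_j}F^\varepsilon$. Suppose $M_i^\varepsilon(x,y)\ne0$. Then $2^{i-1}\le|x-y|\le2^{i+1}$, and $x$ is more than $2^{i+1}$ away from the faces of its cube in $\cD_{i+4}^\varepsilon$. So $y$ lies in the same cube, and $(x,y)\in A_j$ for some $j$ with $|i-j|\le C_n$. Therefore
\begin{equation}\label{eq:Fj}
 F^\varepsilon=\sum_jF_j,\qquad F_j=\mathbf1_{A_j}\sum_{|i-j|\le C_n}M_i^\varepsilon.
\end{equation}

\subsection{Polynomial approximation}
Let $\Pi_t$ act on each cube of $\cD_t^\varepsilon$ as the orthogonal projection onto polynomials of degree less than $L$. These maps are uniformly bounded on $L_2$ and $L_\infty$. They reproduce polynomials, so the Poincar\'e inequality of order $L$ on cubes gives
\begin{equation}\label{eq:jackson}
 \norm{g-\Pi_tg}_{L_\rho}\le C\min\Bigl\{\norm g_{L_\rho},\ 2^{tL}\sum_{|\alpha|=L}\norm{\partial^\alpha g}_{L_\rho}\Bigr\}.
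\end{equation}

\begin{lemma}\label{lem:approx}
Let $\rho\in\{2,\infty\}$ and $H_{\rho,w}(M)\le1$. Let $g$ be either $F_j(\cdot,z)$ or $F_j(z,\cdot)$. Then
\[
 w_0\norm g_{L_\rho}+\bigl\|\bigl(b^{r/2}w_r\norm{g-\Pi_{j-r}g}_{L_\rho}\bigr)_{r\ge0}\bigr\|_{\ell^\rho}\le Cb^{j/\rho}.
\]
\end{lemma}

\begin{proof}
The sections of $\mathbf1_{A_j}$ are constant on the cubes of $\cD_j^\varepsilon$, so multiplication by them commutes with $\Pi_{j-r}$. By \eqref{eq:Fj}, we may therefore replace $F_j$ by a single $M_i^\varepsilon$ with $|i-j|\le C_n$. Then $g(x)=\chi(x)f(2^{-i}(x-z))$, where $\norm f_{\rho,w}\le1$ and $\chi$ is either $\chi_{i+4}^\varepsilon$ or a constant in $[0,1]$.

Let $g_{r'}$ be obtained from $g$ by replacing $f$ with $\Delta_{r'}f$, and put $\beta_{r'}=\norm{\Delta_{r'}f}_{L_\rho}$. The Leibniz rule and Bernstein's inequality give
\[
 \norm{\partial^\alpha g_{r'}}_{L_\rho}\le Cb^{j/\rho}2^{(r'-j)|\alpha|}\beta_{r'},\qquad|\alpha|\le L.
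\]
In the notation of Lemma~\ref{lem:weight}, summing over $r'$ and using \eqref{eq:jackson} gives
\[
 \norm g_{L_\rho}\le Cb^{j/\rho}\widetilde\beta_0,\qquad\norm{g-\Pi_{j-r}g}_{L_\rho}\le Cb^{j/\rho}\widetilde\beta_r.
\]
That lemma completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:sob} and~\ref{thm:hol}]
Assume that $H_{\rho,w}(M)\le1$ and $\Theta_\rho(w)<\infty$. By \eqref{eq:count} and Lemma~\ref{lem:criterion}(i), it suffices to bound $\Wa(\sum_{|j|\le J}F_j)$ for one grid, uniformly in $J$. Superscripts on $\Pi_t$ indicate the variable in which it acts.

For $\rho=2$, put
\[
 F_{j,0}=\Pi_j^xF_j,\qquad F_{j,r}=(\Pi_{j-r}^x-\Pi_{j-r+1}^x)F_j\quad(r\ge1).
\]
These symbols vanish off $A_j$, are polynomial at level $j-r$, and sum to $F_j$. Equivalence of norms on polynomials gives
\[
 \sum_{Q\in\cD_{j-r}^\varepsilon}\sup_{x\in Q}|F_{j,r}(x,y)|^2\le Cb^{r-j}\norm{F_{j,r}(\cdot,y)}_{L_2}^2.
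\]
By Lemma~\ref{lem:approx} and the bound $w_r\le Kw_{r-1}$, condition \eqref{eq:sobhyp} holds up to a constant factor. The same construction works for $F_j^*$. Proposition~\ref{prop:sob} gives the result.

For $\rho=\infty$, put
\[
 F_{j,0}=\Pi_j^x\Pi_j^yF_j,\qquad F_{j,r}=(\Pi_{j-r}^x\Pi_{j-r}^y-\Pi_{j-r+1}^x\Pi_{j-r+1}^y)F_j\quad(r\ge1).
\]
Since $I-\Pi_t^x\Pi_t^y=(I-\Pi_t^x)+\Pi_t^x(I-\Pi_t^y)$, Lemma~\ref{lem:approx} shows that $|F_{j,r}|\le Cb^{-r/2}/w_r$ and that $\sum_rF_{j,r}=F_j$ in $L_\infty$. Apply Proposition~\ref{prop:hol} to the partial sums, and pass to the limit by Lemma~\ref{lem:criterion}(i).
\end{proof}

\section{The lower bounds}\label{sec:lower}

Our examples consist of bumps placed on a lattice with random signs. For Fourier multipliers, lacunary and random arrangements of bumps are familiar tools; compare \cite{TW01,GHHN17}.

\subsection{Two lemmas on bumps and signs}

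\begin{lemma}\label{lem:atoms}
Let $f=\sum_r\gamma_rf_r$ be a finite sum with $\norm{\partial^\alpha f_r}_{L_\rho}\le2^{r|\alpha|}b^{-r/2}$ for $|\alpha|\le L$. Then $\norm f_{\rho,w}\le C\norm{(w_r\gamma_r)_r}_{\ell^\rho}$.
\end{lemma}

\begin{proof}
We have $\norm{\Delta_rf_{r'}}_{L_\rho}\le Cb^{-r'/2}\min\{1,2^{-(r-r')L}\}$, so Lemma~\ref{lem:weight} applies.
\end{proof}

\begin{lemma}\label{lem:toeplitz}
For every finitely supported $v:\Z^n\to[0,\infty)$, there are signs $\epsilon(\ell)$ and a finite set $\Lambda\subset\Z^n$ such that the matrix $V=((\epsilon v)(\ell-\ell'))_{\ell,\ell'\in\Lambda}$ satisfies $W(V)\ge\norm v_{\ell^2}/96$.
\end{lemma}

\begin{proof}
Assume $\norm v_{\ell^2}=1$. By averaging over signs, we can choose them so that the trigonometric polynomial with coefficients $\epsilon v$ has fourth moment at most $3$ on the torus. Let $B$ be convolution by $\epsilon v$ on $\ell^2(\Z^n)$, so that $V=P_\Lambda BP_\Lambda$. For a large cube $\Lambda$,
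\[
 \norm V_2^2\ge|\Lambda|/2,\qquad\norm V_4^4\le\Tr\bigl(P_\Lambda(B^*B)^2P_\Lambda\bigr)\le3|\Lambda|.
\]
The singular values greater than $1/2$ contribute at least $|\Lambda|/4$ to $\norm V_2^2$. By Cauchy--Schwarz, there are at least $|\Lambda|/48$ of them, so $\norm V_{1,\infty}\ge|\Lambda|/96$. Finally, $V$ is the image under $S_V$ of the all-ones matrix, whose trace norm is $|\Lambda|$.
\end{proof}

\subsection{The Sobolev example}\label{sec:sobex}
Fix $R\ge0$ and a smooth $\varphi$ supported in $|x|<1/4$, with $0\le\varphi\le\varphi(0)=1$. For $0\le u\le R$, put
\[
 \tau_u=\Bigl(\sum_{r=u}^Rw_r^{-2}\Bigr)^{1/2},\qquad
 G_u(x,y)=\tau_u^{-1}\sum_{r=u}^Rw_r^{-2}\varphi(2^{r-u}x)\varphi(2^{r-u}y).
\]
Then $0\le G_u\le G_u(0,0)=\tau_u$. Let $\ell_u=(2^u,0,\ldots,0)$. Apply Lemma~\ref{lem:toeplitz} to the function $v$ that equals $\tau_u$ at $\ell_u$ and vanishes elsewhere, and define
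\[
 M(x,y)=\sum_{u=0}^R\epsilon(\ell_u)\sum_{\substack{\ell,\ell'\in\Lambda\\ \ell-\ell'=\ell_u}}G_u(x-\ell,y-\ell').
\]

The $u$-th term is supported where $2^{u-1}\le|x-y|\le2^{u+1}$. Thus $\psi\,M(z+2^j\,\cdot\,,z)$ involves only the values of $u$ with $|u-j|\le2$, and at most one pair $(\ell,\ell')$ for each of them. Up to a constant factor, each such contribution satisfies Lemma~\ref{lem:atoms} with $\rho=2$ and $\gamma_r=\tau_u^{-1}w_r^{-2}$ for $u\le r\le R$. Here $\sum_rw_r^2\gamma_r^2=1$. The other variable is handled in the same way, so $H_{2,w}(M)\le C$.

The restriction of $M$ to $\Lambda\times\Lambda$ is $V$. Lemmas~\ref{lem:sample} and~\ref{lem:toeplitz} give
\begin{equation}\label{eq:soblower}
 W(M)^2\ge C^{-1}\sum_{u=0}^R\tau_u^2=C^{-1}\sum_{r=0}^R\frac{1+r}{w_r^2},
 \qquad\text{while}\qquad\sup|M|^2\le\sum_{r=0}^R\frac1{w_r^2}.
\end{equation}

\subsection{A logarithmic loss at one scale}
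The factor $\log(2+T)$ in Theorem~\ref{thm:hol} comes from the logarithmic failure of the triangle inequality in weak $L_1$; compare \cite{SW69}.

\begin{lemma}\label{lem:log}
For each integer $T\ge0$, there are $G_0,\ldots,G_T\in C_c^\infty((0,1)^{2n})$ and a finite set $\Omega\subset(0,1)^n$ such that
\[
 |\partial^\alpha G_t|\le C2^{t|\alpha|}b^{-t/2}\quad(|\alpha|\le L),\qquad
 W(G|_{\Omega\times\Omega})\ge C^{-1}\log(2+T),
\]
where $G=\sum_tG_t$.
\end{lemma}

\begin{proof}
For bounded $T$, a single bump $G_0$ suffices. So let $T$ be large in terms of $n$.

\emph{The symbol.} Let $\mathbf J$ be the $b\times b$ all-ones matrix, and set
\[
 e_\pm=\frac12\begin{pmatrix}1&\pm1\\ \pm1&1\end{pmatrix},\qquad U=(e_++ie_-)^{\otimes n},\qquad P=e_-^{\otimes n}.
\]
The matrix $U$ is unitary, with entries of modulus $b^{-1/2}$, and $P$ is a projection of rank one. Writing $\circ$ for the entrywise product, a $2\times2$ computation gives
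\begin{equation}\label{eq:U}
 \mathbf JU=U\mathbf J=\mathbf J,\qquad U\circ U=PU.
\end{equation}

Let $\Omega$ consist of the centers of the $b^T$ dyadic subcubes of $[0,1)^n$ of side $2^{-T}$. Binary digits, most significant first, identify $\ell^2(\Omega)$ with $(\C^b)^{\otimes T}$. The matrix $m_t=U^{\otimes t}\otimes\mathbf J^{\otimes(T-t)}$ is constant on products of dyadic cubes of side $2^{-t}$. We also regard it as a step function on $[0,1)^{2n}$, extended by zero.

Define $\delta$ by $4\sqrt{n\delta}=1/256$. Choose a smooth $\Z^n$-periodic $\varphi$ with values in $[0,1]$ that vanishes near the faces of the unit cube and equals $1$ at points of the cube at distance at least $\delta$ from them. Put $\varphi_t(x)=\varphi(2^tx)$ and
\[
 G_t(x,y)=\varphi_t(x)m_t(x,y)\varphi_t(y).
\]
These functions satisfy the derivative bounds. For $0\le t\le T$, the proportion of points of $\Omega$ where $\varphi_t\ne1$ is at most $4n\delta$.

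\emph{The test matrix.} Write $\tr=b^{-T}\Tr$ and $\mathbf U=U^{\otimes T}$. Put
\[
 Z_l=\mathbf J^{\otimes l}\otimes U^{\otimes(T-l)},\qquad Z=\sum_{l=1}^TZ_l.
\]
Then $\tr|Z_l|=1$, so $\tr|Z|\le T$. By \eqref{eq:U}, $m_t\circ Z_l=Y_{t,l}\mathbf U$, where
\[
 Y_{t,l}=\begin{cases}I^{\otimes t}\otimes\mathbf J^{\otimes(l-t)}\otimes I^{\otimes(T-l)},&t\le l,\\
 I^{\otimes l}\otimes P^{\otimes(t-l)}\otimes I^{\otimes(T-t)},&t>l.\end{cases}
\]
Hence $G\circ Z=\sum_{t,l}\varphi_tY_{t,l}\mathbf U\varphi_t$. For $t\le l$, the matrix $b^{t-l}Y_{t,l}$ is a projection that commutes with $\mathbf U$ and has constant diagonal $b^{t-l}$. Let $S$ be the least integer with $b^S\ge8T$, and set
\[
 Y_l=\sum_{t=\max\{0,l-S\}}^lY_{t,l},\qquad Y=\sum_{l=1}^TY_l.
\]

\emph{The main term.} In a product basis of eigenvectors of $\mathbf J$, the matrices $Y_l$ are diagonal. With respect to $\tr$, they are therefore random variables on a product probability space. Each $Y_{t,l}$ with $t\le l$ has mean $1$, so $\tr(Y)\ge TS/2$. Moreover, $\tr(Y_l^2)\le Cb^S\le CT$, and $Y_l,Y_{l'}$ are independent when $|l-l'|\ge S$. Thus $Y$ has variance at most $CST^2$. For large $T$, Chebyshev's inequality gives
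\begin{equation}\label{eq:Ylarge}
 N(TS/4;Y\mathbf U)\ge b^T/2.
\end{equation}

\emph{The errors.} The terms of $G\circ Z$ with $t<l-S$ have total rank at most $Tb^{T-S}\le b^T/8$. Those with $t>l$ have total normalized trace norm at most $T$. For each remaining term, let $e=b^{t-l}Y_{t,l}$. H\"older's inequality and the constant diagonal of $e$ give
\[
 \tr|Y_{t,l}\mathbf U-\varphi_tY_{t,l}\mathbf U\varphi_t|
 \le2b^{l-t}\tr\bigl((1-\varphi_t)^2e\bigr)^{1/2}\tr(e)^{1/2}\le4\sqrt{n\delta}.
\]
Therefore $G\circ Z=Y\mathbf U+B_0+B_1$, where $\rank(B_0)\le b^T/8$ and
\[
 \tr|B_1|\le T+\frac{T(S+1)}{256}\le\frac{TS}{64}.
\]
By \eqref{eq:count} and \eqref{eq:Ylarge}, $N(TS/8;G\circ Z)\ge b^T/4$. Since $\norm Z_1\le Tb^T$, we conclude that $W(G|_{\Omega\times\Omega})\ge S/32$.
\end{proof}

\subsection{The H\"older--Zygmund example}\label{sec:holex}
Let $w$ be nondecreasing, and fix integers $T,R\ge0$. For $0\le u\le R$, set
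\[
 v(\ell)=\frac{b^{-u/2}}{w_{u+T}}\qquad\text{when }2^{u+1}\le\max_\iota|\ell_\iota|<2^{u+2},
\]
and let $v$ vanish elsewhere on $\Z^n$. Take $\epsilon,\Lambda,V$ from Lemma~\ref{lem:toeplitz} and $G,\Omega$ from Lemma~\ref{lem:log}. Define
\[
 M(x,y)=\sum_{\ell,\ell'\in\Lambda}(\epsilon v)(\ell-\ell')\,G(x-\ell,y-\ell').
\]

The summands have disjoint supports, so $|M|\le C/w_0$. Only the values of $u$ with $|u-j|\le C_n$ contribute to $\psi\,M(z+2^j\,\cdot\,,z)$ or $\psi\,M(z,z+2^j\,\cdot\,)$. For each such $u$, the part coming from $G_t$ satisfies Lemma~\ref{lem:atoms}, up to a constant factor, with $\rho=\infty$, $r=u+t$ and $\gamma_r=1/w_{u+T}\le1/w_r$. Hence $H_{\infty,w}(M)\le C$.

On the sample $\Lambda+\Omega$, the symbol $M$ equals $V\otimes G|_{\Omega\times\Omega}$. Since $s_{kk'}(Y\otimes Y')\ge s_k(Y)s_{k'}(Y')$, testing on tensor products gives $W(m\otimes m')\ge W(m)W(m')$. Lemmas~\ref{lem:sample}, \ref{lem:toeplitz} and~\ref{lem:log} now yield
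\begin{equation}\label{eq:hollower}
 W(M)\ge C^{-1}\log(2+T)\Bigl(\sum_{r=T}^{T+R}w_r^{-2}\Bigr)^{1/2}.
\end{equation}

\subsection{Completion of the proofs}

\begin{proof}[Completion of the proofs of Theorems~\ref{thm:sob} and~\ref{thm:hol}]
The lower bounds follow from \eqref{eq:soblower} and \eqref{eq:hollower} by taking suprema over $R$ and $T$.

Suppose $\Theta_\rho(w)=\infty$. We claim that $W(M)/(1+\sup|M|)$ is unbounded over the examples constructed above. For $\rho=\infty$, this holds because $|M|\le C/w_0$. For $\rho=2$, it follows from \eqref{eq:soblower}, since
\[
 \frac{\sum_{r\le R}(1+r)w_r^{-2}}{1+\sum_{r\le R}w_r^{-2}}\longrightarrow\infty
\]
whether or not the denominator stays bounded.

After normalization, we have symbols $M_i\in C_c^\infty(\RR^{2n})$ with $H_{\rho,w}(M_i)+\sup|M_i|\le1$ and $W(M_i)\to\infty$. Translate them along the diagonal so that $M_i$ is supported in $B_i\times B_i$, where the balls $B_i$ are at mutual distance at least $1$. Then $M=\sum_iM_i$ is bounded and smooth. For each $z$, the sections $M(\cdot,z)$ and $M(z,\cdot)$ come from a single $M_i$, so $H_{\rho,w}(M)\le1$. Finally, $S_{M_i}(X)=S_M(P_{B_i}XP_{B_i})$, and hence $W(M)=\infty$.
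\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:sob}, \ref{cor:hol} and~\ref{cor:log}]
For $w_r=2^{r(s-n/2)}$, we have $\Theta_2(w)=(1-2^{n-2s})^{-1}$. When $n/2<s\le n/2+1$, we may take $K=2$, and $\norm\cdot_{2,w}$ is equivalent to the $H^s$ norm uniformly in $s$. This proves Corollary~\ref{cor:sob}.

For Corollary~\ref{cor:hol}, choose an integer $R\ge0$ with $2^{Rs}\le H/K_0<2^{(R+1)s}$. Put $\theta=\min\{n/4,s-n/2\}$ and $w_r=2^{\theta|r-R|}$. This weight is admissible with $K=2^{n/4}$. Also $a_r^*\le2^{-\theta r/2}$, so $\Theta_\infty(w)\le C_{n,s}$. Each localized section $f$ of $M$ satisfies $\norm{\Delta_rf}_{L_\infty}\le C\min\{K_0,H2^{-rs}\}$. Therefore
\[
 H_{\infty,w}(M)\le C_{n,s}K_02^{Rn/2}\le C_{n,s}K_0^{\,1-n/(2s)}H^{\,n/(2s)},
\]
and Theorem~\ref{thm:hol} applies.

For Corollary~\ref{cor:log}, the series $\sum_rr^{1-2\beta}\log^{-2\gamma}r$ converges exactly in the cases listed in (i). In (ii), $\Theta_\infty(w)$ is finite for $\beta>1/2$. It is infinite for $\beta<1/2$, and also for $\beta=1/2$ with $\gamma\le1/2$. If $\beta=1/2$ and $\gamma>1/2$, then $\sum_{r\ge T}w_r^{-2}$ has order $(\log T)^{1-2\gamma}$. This is $O((\log T)^{-2})$ exactly when $\gamma\ge3/2$.
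\end{proof}

\end{document}
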